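\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[High-energy tails of granular gases]{High-energy tails of granular gases\\ and the cost of a grazing collision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inelastic Boltzmann equation, tail estimates, shear flow, local dependence measure}
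\subjclass{Primary 82C40, 76T25; Secondary 60F10, 60H25}

\begin{document}

\begin{abstract}
We determine the high-energy tails of steady states of the Boltzmann equation for inelastic hard spheres. For the freely cooling gas, and for the heated gas with or without friction, we find the density of the speed up to a factor $C+o(1)$. This proves the tail laws predicted by Esipov and P\"oschel and by van Noije and Ernst, with exact rates and power corrections.

For the uniform shear flow, where Bobylev, Gamba and Panferov obtained only a one-sided bound, we show that steady states exist and that their tail is exponential, with the same explicit rate in all directions. Anisotropy appears in a second term of order $\sqrt{t\log t}$, which we compute. Parts of the proofs parallel the method of the local dependence measure, developed for perpetuities with light tails.
\end{abstract}

\maketitle

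\section{Introduction}

We consider the velocity $V$ of a particle in a dilute granular gas. Its law $F$ on $\R^d$, $d\geq2$, solves the steady Boltzmann equation
\begin{align}\label{eq:B}
\operatorname{div}(Av\,F)-\mu\Delta F=Q(F,F),
\end{align}
where $A$ is a matrix, $\mu\geq0$, and $Q$ describes collisions of inelastic hard spheres. A particle with velocity $v$ meets a partner with velocity $w$, in the impact direction $n\in\Sph$, at rate $|(v-w)\cdot n|\,F(\dd w)\,\dd n$. It leaves with velocity
\begin{align}\label{eq:coll}
v'=v-\beta\,\big((v-w)\cdot n\big)\,n .
\end{align}
Here $\beta\in[1/2,1)$, and $2\beta-1$ is the coefficient of restitution. The measure $\dd n$ is the multiple of the surface measure for which $\int|u\cdot n|\,\dd n=|u|$. Another choice of density or cross-section only rescales $A$ and $\mu$. For background, see \cite{Vil06}.

Collisions dissipate energy, and the left-hand side of \eqref{eq:B} supplies it. We treat the four standard mechanisms, those of \cite{BGP04}. The table also defines numbers $\rho$ and $\lambda^\ast$, which are used throughout.
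\[
\begin{array}{llllcc}
&\text{model}&\text{drift}&\text{diffusion}&\rho&\lambda^\ast\\ \hline
\mathrm{(I)}&\text{self-similar cooling}&Av=av,\ a>0&\mu=0&1&1/a\\
\mathrm{(II)}&\text{heat bath}&Av=0,\ a=0&\mu>0&3/2&2/(3\sqrt\mu)\\
\mathrm{(III)}&\text{bath with friction}&Av=av,\ a<0&\mu>0&2&|a|/(2\mu)\\
\mathrm{(IV)}&\text{uniform shear flow}&Av=2a\,v_1e_2,\ a>0&\mu=0&1&1/a
\end{array}
\]
In every case $v\cdot Av\leq a|v|^2$.

Our first main result (Theorem \ref{thm:iso}) concerns models (I)--(III). Put
\[
k=\frac{d-1}{\beta(2-\beta)}.
\]
We prove that the spherical mean of any steady state is asymptotic, as $r=|v|\to\infty$, to a positive multiple of
\[
r^{k-d}e^{-r/a},\qquad r^{\frac{k-d}{2}+\frac14}\exp\Big(-\frac{2r^{3/2}}{3\sqrt\mu}\Big),\qquad r^{\mu/|a|^3}\exp\Big(-\frac{|a|r^2}{2\mu}-\frac r{|a|}\Big),
\]
respectively. For radial steady states these are pointwise asymptotics of the density.

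Our second main result (Theorem \ref{thm:shear}) concerns the shear flow. Put
\[
\alpha=\frac{2-\beta}{2\beta a},\qquad \omega_\ast=\frac{e_1+e_2}{\sqrt2}.
\]
For every nonempty open set $O\subset\Sph$ we show that
\[
-\log\P\Big(|V|>t,\ \frac V{|V|}\in O\Big)=\frac ta+2\sqrt\alpha\,\Big(\sqrt2+\dist(O,\pm\omega_\ast)+o(1)\Big)\sqrt{t\log t},
\]
where $\dist$ is the geodesic distance. Thus the leading term depends neither on the direction nor on the inelasticity. No result below requires weak inelasticity, symmetry of $F$, or uniqueness of the steady state.

\subsection{Relation to the literature}
The exponential tail in model (I) was predicted by Esipov and P\"oschel \cite{EP97}. Van Noije and Ernst \cite{vNE98} derived the exponent $3/2$ in model (II), and the rates $\lambda^\ast$ in (I) and (II), by neglecting the gain part of $Q$ at high speed. Power corrections were later derived, also formally, by Ernst, Trizac and Barrat \cite{ETB06}. We therefore claim the proof of these laws, not their form.

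The closest rigorous work is that of Bobylev, Gamba and Panferov \cite{BGP04}. For $d=3$ they showed that
\begin{align}\label{eq:sup}
\bar\lambda=\sup\big\{\lambda\colon \E[e^{\lambda|V|^\rho}]<\infty\big\}
\end{align}
is positive and finite in models (I)--(III). In model (IV) they proved only that $\bar\lambda>0$, which leaves even the order of the tail open. Gamba, Panferov and Villani \cite{GPV04} constructed steady states in model (II) and bounded them from below by $c\exp(-C|v|^{3/2})$. Mischler and Mouhot \cite{MM06} constructed steady states in model (I) and bounded them between two exponentials with different rates. We know of no earlier proof of an asymptotic equivalent in (I)--(III), and of no matching lower bound in (IV). Nor do we know of a prediction of the term of order $\sqrt{t\log t}$.

The viewpoint of random affine maps comes from Le Bihan and Ko\l odziejek \cite{LBK25}, who build on \cite{BKT22}. They study a scalar equation $X\stackrel d=MX+B$ with dependent coefficients. Its \emph{local dependence measure} $g(y)$ is the logarithmic cost of one step from the level $yt$ to the level $t$. A Legendre-type transform of $g$ describes how a step changes a decay rate. When the transform raises small rates (\emph{admissibility}), comparison with a barrier bounds the tail from above. Repeating the step with the least cost per unit of progress, $g(y)/(1-y^\rho)$, gives the matching lower bound.

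The rule \eqref{eq:coll} is also an affine map with dependent coefficients:
\[
v'=Mv+B,\qquad M=I-\beta\,n\otimes n,\qquad B=\beta(w\cdot n)n.
\]
The theorems of \cite{LBK25} do not apply to it, since the law of $(M,B)$ depends on $v$ and on the unknown $F$. Their scheme does have analogues here, at two scales. At the scale $t^\rho$, the dependence between $M$ and $B$ leads to the transform
\begin{align}\label{eq:phi}
\phi(\lambda)=\min\{\lambda^\ast,\beta^{-\rho/2}\lambda\},
\end{align}
which is admissible because collisions are inelastic. At the scale $\log t$, grazing collisions have a cost function $g$ of their own. Its Legendre transform determines the barriers for the shear flow, and the two constants in the second term are least costs per unit of progress; see \eqref{eq:ratios}. The asymptotic equivalents in (I)--(III) need one further ingredient, a monotone flux to which a Tauberian theorem applies.

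\subsection{Organization of the paper}
Section \ref{sec:prelim} defines steady states and collects elementary facts. In Section \ref{sec:decay} we prove that $\bar\lambda\geq\lambda^\ast$. Section \ref{sec:LDM} computes the cost of a grazing collision. Section \ref{sec:eq} establishes the existence of steady states and a one-step inequality for them. The two main results are proved in Sections \ref{sec:iso} and \ref{sec:shear}. Section \ref{sec:ex} contains an example.

\section{Collisions and steady states}\label{sec:prelim}

We write $r=|v|$, $\hat v=v/|v|$, $u=v-w$, $v_n=v\cdot n$ and $m_j=\E|V|^j$. The letters $c$ and $C$ denote positive constants, which may depend on the model and on $F$ and may change from line to line.

The $n$-component of $v'$ is $(1-\beta)v_n+\beta w_n$, and its other components are those of $v$. Hence
\begin{align}
|v'|^2&=|v|^2-\beta v_n^2+\beta w_n^2-\beta(1-\beta)u_n^2\label{eq:energy}\\
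&=|v|^2-\beta(2-\beta)v_n^2+O\big(|v_n||w|+|w|^2\big).\label{eq:graze}
\end{align}
The partner leaves with velocity $w'=v+w-v'$, and
\begin{align}\label{eq:diss}
|v'|^2+|w'|^2=|v|^2+|w|^2-2\beta(1-\beta)u_n^2 .
\end{align}
The image of $\dd n$ under $n\mapsto s=\hat v\cdot n$ is
\begin{align}\label{eq:s}
\tfrac{d-1}2(1-s^2)^{(d-3)/2}\,\dd s,\qquad s\in(-1,1).
\end{align}

Let $V$ and $W$ be independent with law $F$. With $w=W$ in \eqref{eq:coll}, define
\[
\cD\psi=Av\cdot\nabla\psi+\mu\Delta\psi,\qquad \cK\psi(v)=\E\int|(v-W)\cdot n|\,\psi(v')\,\dd n .
\]
Let $\nu(v)=\E|v-W|$ be the collision frequency, and put $\cL\psi=\cD\psi+\cK\psi-\nu\psi$.

\begin{defin}
A probability measure $F$ is a \emph{steady state} if $\E V=0$, $0<m_3<\infty$, and
\begin{align}\label{eq:weak}
\E[\cL\psi(V)]=0\qquad\text{for all }\psi\in C_c^\infty(\R^d).
\end{align}
\end{defin}

This is the weak form of \eqref{eq:B}. The centering is automatic in (I) and (III), and can be achieved by a translation in (II) and (IV). From now on $F$ is a steady state. By Jensen's inequality,
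\begin{align}\label{eq:nu}
r\leq\nu(v)\leq\bar\nu(v):=\sqrt{r^2+m_2}.
\end{align}

Identity \eqref{eq:weak} extends to every smooth $\psi\geq0$ for which $(1+r)(\psi+|\nabla\psi|)+|\Delta\psi|$ is $F$-integrable. Indeed, multiply $\psi$ by cutoffs $\zeta(v/R)$ that increase to $1$. Then use monotone convergence for the term with $\cK$ and dominated convergence for the others.

The next lemma is a standard estimate of Povzner type; compare \cite{GPV04}.

\begin{lemma}\label{lem:mom}
All moments of $V$ are finite.
\end{lemma}
\begin{proof}
Suppose that $m_j<\infty$ for some $j\geq3$. Let
\[
\psi(v)=|v|^2H(|v|^2),\qquad H(x)=\Big(\frac{1+x}{1+(1+x)/N}\Big)^{(j-2)/2}.
\]
The function $H$ is bounded and increasing, and $H(sx)\leq s^{j/2}H(x)$ for $s\geq1$. Moreover, $\cD\psi\leq C(1+r^j)$. Here and below, constants do not depend on $N$. By \eqref{eq:weak} and symmetry, $\E[Z(V,W)]\geq-C$, where
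\[
Z(v,w)=\int|u_n|\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big)\,\dd n .
\]
If $|w|\leq\eps|v|$, then \eqref{eq:diss} gives
\[
\psi(v')+\psi(w')\leq(1+\eps^2)^{j/2}H(|v|^2)\big((1+\eps^2)|v|^2-2\beta(1-\beta)u_n^2\big).
\]
For a small fixed $\eps$ it follows that $Z\leq-c|v|\psi(v)$. In the same way, $Z\leq0$ if $|v|\leq\eps|w|$. In the remaining region $|v|$ and $|w|$ are comparable, so $Z\leq C(1+|v|^j)(1+|w|)$. Therefore $\E[|V|\psi(V);\,|W|\leq\eps|V|]\leq C$. Letting $N\to\infty$, we obtain $m_{j+1}<\infty$.
\end{proof}

\section{Exponential decay and the transform $\phi$}\label{sec:decay}

\begin{thm}\label{thm:exp}
In each of the four models, $\E[e^{\lambda|V|^\rho}]<\infty$ for all $\lambda<\lambda^\ast$.
\end{thm}

We need three lemmas. The first one uses the dependence between $M$ and $B$: the partner pushes only in the direction in which $M$ contracts, so that squares of speeds add.

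\begin{lemma}\label{lem:crude}
Let $\Gamma$ be concave and nondecreasing on $[0,\infty)$, differentiable on $(0,\infty)$, with $\Gamma(0)=0$. Put $\psi(v)=e^{\Gamma(|v|^2)}$. Then, for $v\neq0$,
\begin{align}\label{eq:point}
\psi(v')\leq\psi(v)\,\psi(\sqrt\beta\,w)\exp\big(-\beta\,\Gamma'(r^2)\,v_n^2\big).
\end{align}
Consequently, with $\xi=r^2\Gamma'(r^2)$ and $K_\psi=\E[(1+|W|)\psi(\sqrt\beta\,W)]$,
\[
\cK\psi(v)\leq CK_\psi\,\frac{1+r}{\sqrt{1+\xi}}\,\psi(v),
\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
By \eqref{eq:energy} and the subadditivity of $\Gamma$,
\[
\Gamma(|v'|^2)\leq\Gamma(r^2-\beta v_n^2)+\Gamma(\beta|w|^2).
\]
Concavity gives \eqref{eq:point}. For the second claim, note that $|u_n|\leq(1+r)(1+|w|)$, and that the integral of $e^{-\beta\xi s^2}$ against \eqref{eq:s} is at most $C(1+\xi)^{-1/2}$.
\end{proof}

Our barriers are the truncated exponentials
\[
\psi=\psi_{\lambda,N}=\Big(1+\frac{\lambda z}N\Big)^N,\qquad z=z(v)=(1+r^2)^{\rho/2}-1 .
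\]
They have the form required in Lemma \ref{lem:crude}, and they increase to $e^{\lambda z}$ as $N\to\infty$. By Lemma \ref{lem:mom}, they satisfy \eqref{eq:weak}. Since $r^2(1+r^2)^{\rho/2-1}\geq z$, we have
\begin{align}\label{eq:xi}
\xi\geq\tfrac14\min\{\lambda z,N\}.
\end{align}

\begin{lemma}\label{lem:barrier}
For $\lambda_1<\lambda^\ast$ and $K\geq1$ there exist $C_1$ and $L$ with the following property. If $0\leq\lambda\leq\lambda_1$, $N\geq L$ and $K_\psi\leq K$, then
\[
\E[(1+|V|)\psi(V)]\leq C_1\,\E\big[(1+|V|)e^{\lambda z(V)};\ \lambda z(V)\leq L\big].
\]
\end{lemma}
\begin{proof}
Let $G=|\nabla\psi|/\psi$, so that $0\leq G\leq\lambda\rho r^{\rho-1}$. Since $\Gamma$ is concave and $\Gamma'\leq\lambda^\ast$,
\[
\frac{\cD\psi}\psi\leq arG+\mu G^2+C\leq\frac{\lambda_1}{\lambda^\ast}\,r+C .
\]
The last inequality is checked from the table; in model (III), $arG+\mu G^2\leq0$. Put $2\eta=1-\lambda_1/\lambda^\ast$. By \eqref{eq:nu} and Lemma \ref{lem:crude},
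\[
\frac{\cL\psi}\psi\leq-2\eta(1+r)+C+CK\frac{1+r}{\sqrt{1+\xi}}.
\]
If $\lambda z>L$ and $N\geq L$, then $z>L/\lambda^\ast$ and $\xi\geq L/4$. For large $L$ the right-hand side is then at most $-\eta(1+r)$. Everywhere else it is at most $CK(1+r)$. The claim follows from \eqref{eq:weak}.
\end{proof}

For $d=3$ the next lemma is contained in \cite{BGP04}. We prove it by a continuity argument, a device familiar from \cite{ACGM13}.

\begin{lemma}\label{lem:start}
The number $\bar\lambda$ in \eqref{eq:sup} is positive.
\end{lemma}
\begin{proof}
Let $m=1+m_1$. Take $C_1$ and $L$ from Lemma \ref{lem:barrier}, with $\lambda_1=\lambda^\ast/2$ and $K=4m$. Choose $L'\geq L$ such that $2C_1e^{-(1-\beta)L'/4}\leq1$. By dominated convergence, there is $\lambda_2\in(0,\lambda_1]$ such that
\[
\E\big[(1+|V|)e^{\lambda z(V)};\ \lambda z(V)\leq L'\big]\leq2m\qquad\text{for }\lambda\leq\lambda_2 .
\]
Let $N\geq L'$ and $\lambda\leq\lambda_2$, and suppose that $K_\psi\leq4m$. Concavity gives $\psi(\sqrt\beta\,v)\leq e^{-(1-\beta)\xi}\psi(v)$. By \eqref{eq:xi} and Lemma \ref{lem:barrier},
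\[
K_\psi\leq2m+e^{-(1-\beta)L'/4}\cdot2mC_1\leq3m .
\]
For fixed $N$, the quantity $K_\psi$ is continuous in $\lambda$ and equals $m$ at $\lambda=0$. Hence $K_\psi\leq3m$ on all of $[0,\lambda_2]$. It remains to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Suppose that $\bar\lambda<\lambda^\ast$, and let $0<\lambda<\phi(\bar\lambda)$, with $\phi$ as in \eqref{eq:phi}. We have $\psi_{\lambda,N}(\sqrt\beta\,w)\leq\exp(\lambda\beta^{\rho/2}|w|^\rho)$ and $\lambda\beta^{\rho/2}<\bar\lambda$. So $K_\psi$ is bounded uniformly in $N$. Letting $N\to\infty$ in Lemma \ref{lem:barrier}, we get $\lambda\leq\bar\lambda$. Thus $\phi(\bar\lambda)\leq\bar\lambda$. Since $\beta<1$, we have $\phi(\lambda)>\lambda$ on $(0,\lambda^\ast)$. This forces $\bar\lambda=0$, contrary to Lemma \ref{lem:start}.
\end{proof}

Choose $\lambda'>\lambda^\ast$ with $\lambda'\beta^{\rho/2}<\lambda^\ast$. By \eqref{eq:point} and Theorem \ref{thm:exp},
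\begin{align}\label{eq:locbdd}
\cK\big(e^{\lambda'|\cdot|^\rho}\big)\ \text{ is bounded on bounded sets.}
\end{align}

\section{The cost of a grazing collision}\label{sec:LDM}

In this section we work in model (IV). Put $\tau(r)=\sqrt{r\log r}$. We will see that the relevant collisions turn a fast particle by an angle $y\tau(r)/r$, with $y$ of order one. Such a collision also slows the particle down. As the tail decays at rate $1/a$, we count $(r-|v'|)/a$ as its cost. In units of $\log r$ this cost is
\[
g(y)=\alpha y^2,\qquad\text{with Legendre transform}\qquad g^\ast(\ell)=\sup_{y\geq0}\{\ell y-g(y)\}=\frac{\ell^2}{4\alpha}.
\]
The function $g$ plays the part of the local dependence measure. The following two lemmas make this precise.

\begin{lemma}\label{lem:steer}
Let $|v|=r$, and let $\omega'\in\Sph$ satisfy $\dist(\hat v,\omega')=y\tau(r)/r$. For large $r$ there is a set of collisions $(w,n)$, of total rate at least $(\log r)^{-d}$, for which
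\[
|\hat v'-\omega'|\leq r^{-1/2}\qquad\text{and}\qquad\frac{r-|v'|}a=(g(y)+o(1))\log r .
\]
This holds uniformly in $\hat v$, in $\omega'$, and in $y$ from a compact subset of $(0,\infty)$.
\end{lemma}
\begin{proof}
Put $\theta=y\tau(r)/r$ and write $\omega'=\hat v\cos\theta+\mathbf t\sin\theta$, with a unit vector $\mathbf t\perp\hat v$. Take $w$ from a fixed ball of $F$-measure at least $1/2$. Take $n=s\hat v-\sqrt{1-s^2}\,\mathbf t'$, where $\mathbf t'\perp\hat v$ is a unit vector and
\[
|\beta s-\theta|\leq\tfrac12r^{-1/2},\qquad|\mathbf t'-\mathbf t|\leq1/\log r .
\]
These $n$ have measure at least $cr^{-1/2}(\log r)^{2-d}$, and $|u_n|\geq c\tau(r)$. This gives the bound on the rate. Next, $v'=r(\hat v+\beta s\mathbf t')+O(\log r)$, which gives the bound on $\hat v'$. Finally, \eqref{eq:graze} yields
\[
r-|v'|\sim\tfrac12\beta(2-\beta)rs^2\sim a\,g(y)\log r.\qedhere
\]
\end{proof}

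Let $\Theta$ be a smooth function on $\Sph$. Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Define
\begin{align}\label{eq:psiTheta}
\psi_\lambda(v)=\zeta(r)\exp\big(\lambda r+\tau(r)\Theta(\hat v)\big).
\end{align}

\begin{lemma}\label{lem:leg}
As $r\to\infty$, uniformly in $\hat v$ and in $\lambda\in[\frac1{2a},\frac1a]$,
\[
\cK\psi_\lambda(v)\leq r^{\,g^\ast(|\nabla\Theta(\hat v)|)/(\lambda a)+o(1)}\,\psi_\lambda(v).
\]
\end{lemma}
\begin{proof}
Let $\Xi(v)=\tau(r)\Theta(\hat v)\1_{\{r\geq2\}}$. For large $r$,
\[
\Xi(v')-\Xi(v)\leq C\,\frac{\tau(r)}r\,|v'-v|.
\]
For $|v'-v|\leq r/2$ this is a gradient bound. Otherwise it follows from $|\Xi|\leq C\tau$, because $\tau(r)/r$ decreases. Since $|v'-v|\leq|v_n|+|w|$, inequality \eqref{eq:point} with $\Gamma(x)=\lambda\sqrt x$ gives
\[
\frac{\psi_\lambda(v')}{\psi_\lambda(v)}\leq\exp\Big(\frac{\sqrt\beta\,|w|}a-\frac{\lambda\beta v_n^2}{2r}+C\frac{\tau(r)}r\big(|v_n|+|w|\big)\Big).
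\]
By Theorem \ref{thm:exp}, the collisions with $|w|>\log^2r$ or $|v_n|>\sqrt r\log r$ contribute at most $e^{-c\log^2r}\psi_\lambda(v)$.

By \eqref{eq:s}, the remaining collisions have total rate $O(\log^2r)$. For such a collision, define $y$ by $\beta|v_n|=y\tau(r)$. By \eqref{eq:graze},
\[
\lambda(|v'|-r)=-\lambda a\,g(y)\log r+o(1).
\]
The vector $v'-v$ has length $y\tau(r)+O(\log^2r)$, and its component along $\hat v$ is $O(\log^2r)$. The Hessian of $\Xi$ near $v$ is $O(\tau(r)/r^2)$. Hence
\[
\Xi(v')-\Xi(v)\leq y\,|\nabla\Theta(\hat v)|\log r+o(1).
\]
We add the last two displays and maximize over $y$.
\end{proof}

\section{The equation $\operatorname{div}(AvF)-\mu\Delta F=Q(F,F)$}\label{sec:eq}

Steady states were constructed in \cite{MM06} for model (I) and in \cite{GPV04} for model (II). We give a proof that covers the two remaining models. As in those papers, it rests on a fixed-point theorem. For the shear flow, the main point is to exclude the trivial solution $\delta_0$.

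\begin{thm}\label{thm:exist}
Models {\rm(III)} and {\rm(IV)} have a steady state for all values of the parameters.
\end{thm}
\begin{proof}
Let $L$ be large, let $\eta=L^{-1/2}$, and let $\gamma$ be the standard Gaussian law. For a law $F$ that is symmetric under $v\mapsto-v$, define $\cK_L$ and $\nu_L\leq L$ by multiplying the collision rate by $\min\{1,L/|u|\}$. Let $Z$ be a random vector such that
\[
(L+\eta)\,\E[\psi(Z)]=\int\big(\cK_L\psi+(L-\nu_L)\psi\big)\,\dd F+\eta\int\psi\,\dd\gamma .
\]
Run the process with generator $\cD$ from $Z$, for an independent exponential time of rate $L+\eta$. Call the resulting law $F'$. The map $F\mapsto F'$ is weakly continuous and preserves symmetry. By \eqref{eq:diss}, there is $c_1>0$ such that, with $U=V-W$,
\[
(L+\eta-2|a|)\,m_2(F')\leq Lm_2(F)-c_1\E\big[\min\{|U|,L\}|U|^2\big]+C .
\]
For $K\leq L$ we have $\min\{x,L\}x^2\geq Kx^2-K^3$, and $\E|U|^2=2m_2(F)$. Choosing $2c_1K=2|a|+1$, we find $C_0$, independent of $L$, such that the set of symmetric laws with $m_2\leq C_0$ is invariant. This set is convex and weakly compact. By the Schauder--Tychonoff theorem it contains a fixed point $F_L$. For bounded smooth $\psi$ with bounded derivatives,
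\begin{align}\label{eq:approx}
\int(\cD\psi+\cK_L\psi-\nu_L\psi)\,\dd F_L+\eta\int\psi\,\dd(\gamma-F_L)=0 .
\end{align}
The energy inequality above also gives $\E[\min\{|U|,L\}|U|^2]\leq C$ under $F_L$.

Let $F$ be a weak limit point of $F_L$ as $L\to\infty$. The bound on $m_2$ makes $|U|$ uniformly integrable, so $F$ satisfies \eqref{eq:weak}. It is symmetric, and $m_3(F)<\infty$ by Fatou's lemma. If $\mu>0$, then $\delta_0$ does not satisfy \eqref{eq:weak}, and we are done.

In model (IV) it suffices to bound $\eps=m_1(F_L)$ from below. By \eqref{eq:approx}, $\eps>0$, and we may assume that $\eps\leq1$. The ball $\mathcal B=\{|v|\leq2\eps\}$ has $F_L$-measure at least $1/2$. By symmetry $\E|v-W|\geq\eps$. Hence, for large $L$,
\[
\nu_L+\eta\geq\eps-C/L+\eta\geq\eps\qquad\text{on }\mathcal B.
\]
For $\omega\in\Sph$, the level sets of $n\mapsto(\omega\cdot n)n_1$ on the sphere are null. By compactness,
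\[
\varpi(x)=\sup_{\omega\in\Sph,\ y\in\R}\int\1_{\{|(\omega\cdot n)n_1-y|\leq x\}}\,\dd n\longrightarrow0\qquad\text{as }x\downarrow0 .
\]
The operator $\cD$ annihilates functions of $v_1$, so \eqref{eq:approx} extends to $\psi=\1_{\{|v_1|\leq s\eps\}}$. Separating the collisions with $|u|\leq\sqrt s\,\eps$ from the others, we obtain
\[
\eps\,F_L(\mathcal B\cap\{|v_1|\leq s\eps\})\leq\int\cK_L\psi\,\dd F_L+\eta\int\psi\,\dd\gamma\leq\eps\big(\sqrt s+2\varpi(\sqrt s/\beta)+s\big).
\]
Fix $s$ so small that the last bracket is at most $1/4$. Then $\mathcal B'=\mathcal B\cap\{|v_1|>s\eps\}$ has measure at least $1/4$. Now take $\psi=\tanh(v_1/\eps)\arctan(v_2/\eps)$. We have $\cD\psi\geq0$ everywhere, and $\cD\psi\geq\frac25as\tanh s$ on $\mathcal B'$. Since $|\psi|\leq\pi/2$ and $\int\nu_L\,\dd F_L\leq2\eps$, identity \eqref{eq:approx} gives
\[
\tfrac1{10}\,as\tanh s\leq\pi(2\eps+\eta).
\]
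Thus $\eps$ stays away from $0$ as $L\to\infty$.
\end{proof}

In model (IV), let $P$ be the kernel that describes a collision followed by a free flight:
\[
P\zeta=\cK(\mathcal R\zeta),\qquad\mathcal R\zeta(v)=\int_0^1\exp\Big(-\int_0^t\bar\nu(e^{sA}v)\,\dd s\Big)\zeta(e^{tA}v)\,\dd t .
\]
Part (i) below replaces the inequality $\P(X>t)\geq\P(Mty+B>t)\P(X>ty)$ used in \cite{LBK25}. Part (ii) is the classical spreading property of collisions; compare \cite{MM06}.

\begin{lemma}\label{lem:step}
In model {\rm(IV)} the following hold.
\begin{enumerate}
\item[(i)] $F\geq FP$ as measures.
\item[(ii)] The support of $F$ contains concentric spheres of arbitrarily large radii.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $0\leq\zeta\in C_c^\infty$ and $\psi=\mathcal R\zeta\in C_c^\infty$. Differentiation along the flow gives $\cD\psi-\bar\nu\psi\geq-\zeta$. By \eqref{eq:nu}, $\cL\psi\geq P\zeta-\zeta$. Now apply \eqref{eq:weak}.

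(ii) By (i), if $v$ and $w$ lie in the support, then so does $v'$, for every $n$. The support contains two distinct points $v$ and $w$. As $n$ varies, the points $v'$ form a sphere, say with center $x$ and radius $\varrho>0$. For orthonormal $\omega$ and $n$, the collision of $x+\varrho\omega$ with $x+\varrho n$ in the direction $n$ produces $x+\varrho(\omega+\beta n)$. So the support contains the concentric sphere of radius $\varrho\sqrt{1+\beta^2}$, and we iterate.
\end{proof}

\section{Tails under isotropic forcing}\label{sec:iso}

\begin{thm}\label{thm:iso}
Let $F$ be a steady state in one of the models {\rm(I)--(III)}. On a half-line, $|V|$ has a density $r^{d-1}f(r)$, and there is $C\in(0,\infty)$ such that, as $r\to\infty$,
\[
f(r)\sim C\begin{cases}
r^{k-d}\exp(-r/a)&\text{in model {\rm(I)}},\\[2pt]
r^{(k-d)/2+1/4}\exp\big(-\frac2{3\sqrt\mu}r^{3/2}\big)&\text{in model {\rm(II)}},\\[2pt]
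r^{\mu/|a|^3}\exp\big(-\frac{|a|}{2\mu}r^2-\frac r{|a|}\big)&\text{in model {\rm(III)}}.
\end{cases}
\]
\end{thm}

We first remove the decay caused by free flight. With a large constant $b$, define
\[
S(r)=\begin{cases}
r/a-b/r&\text{in (I)},\\[2pt]
\frac2{3\sqrt\mu}r^{3/2}-\frac{2d-1}4\log r-b/\sqrt r&\text{in (II)},\\[2pt]
\frac{|a|}{2\mu}r^2+\frac r{|a|}-\big(d+\frac\mu{|a|^3}\big)\log r-b/r&\text{in (III)}.
\end{cases}
\]
We identify functions of $r$ with radial functions of $v$. A direct computation gives
\[
e^{-S}\cD e^S=arS'+\mu\Big(S'^2+S''+\frac{d-1}rS'\Big)=r+\frac{c_1b+c_2}r+O(r^{-2}),
\]
where $c_1>0$ and $c_2\in\R$ do not depend on $b$. By \eqref{eq:nu}, we can fix $b$ and then $r_0\geq1$ so that
\begin{align}\label{eq:S}
0\leq e^{-S}\cD e^S-\nu\leq C/r\qquad\text{for }r\geq r_0 .
\end{align}
Put
\[
p(r)=ar+2\mu S'(r)+\mu(d-1)/r .
\]
Up to a factor $1+O(1/r)$, this equals $ar$, $2\sqrt{\mu r}$ and $|a|r$ in the three models. We may assume that $p>0$ on $[r_0,\infty)$. Finally, let $\chi=k$, $\chi=k/2$ and $\chi=0$, respectively.

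Define two measures on $(r_0,\infty)$ by $h(\dd r)=e^{S(r)}\P(|V|\in\dd r)$ and
\begin{align}\label{eq:sigma}
\int\zeta\,\dd\sigma=\E\big[\zeta\cdot(\cD e^S-\nu e^S)(V)\big]+\E\big[\cK(\zeta e^S)(V)\big].
\end{align}
By \eqref{eq:S}, $\sigma$ is nonnegative. Both measures are finite on bounded sets. Since $\cD(\zeta e^S)=\zeta\,\cD e^S+e^S(\mu\zeta''+p\zeta')$, identity \eqref{eq:weak} becomes
\begin{align}\label{eq:ode}
\int(\mu\zeta''+p\zeta')\,\dd h=-\int\zeta\,\dd\sigma,\qquad\zeta\in C_c^\infty(r_0,\infty).
\end{align}

\begin{lemma}\label{lem:flux}
The measure $h$ has a density, also denoted by $h$. The flux $J=ph-\mu h'$ is a nondecreasing function with $\dd J=\dd\sigma$. Moreover:
\begin{enumerate}
\item[(i)] $J$ is eventually positive, and $\liminf_{r\to\infty}p(r)h(r)>0$;
\item[(ii)] if $J(r)\sim Cr^\chi$ with $C>0$, then $h\sim J/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ode}, the distribution $J$ has derivative $\sigma\geq0$. So it is a nondecreasing function. If $\mu=0$, then $h=J/p$.

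If $\mu>0$, let $\Lambda'=p/\mu$. Then $(he^{-\Lambda})'=-Je^{-\Lambda}/\mu$, so $h$ is a continuous function. Since $\Lambda\geq cr^\rho$ for large $r$, Theorem \ref{thm:exp} shows that $he^{-\Lambda}$ is integrable. As $J$ has eventually constant sign, it follows that
\begin{align}\label{eq:h}
h(r)=\frac1\mu\int_r^\infty J(x)e^{\Lambda(r)-\Lambda(x)}\,\dd x .
\end{align}
Together with $\int_r^\infty x^\theta e^{-\Lambda(x)}\dd x\sim\mu r^\theta e^{-\Lambda(r)}/p(r)$, valid for any real $\theta$, this proves (ii). It also proves (i), unless $J\leq0$ everywhere.

If $J\leq0$, then $h=0$, so $|V|\leq r_0$ almost surely. For even $N$ and $r\leq r_0$ we then have
\[
\cL r^N\geq\big(aN+\mu N(N-1)r_0^{-2}-2r_0\big)r^N .
\]
The bracket is positive for large $N$. This contradicts \eqref{eq:weak}, since $m_3>0$.
\end{proof}

We find the growth of $J$ from a Laplace transform. Fix a smooth $\zeta_0\colon\R\to[0,1]$, equal to $0$ on $(-\infty,r_0+1]$ and to $1$ on $[r_0+2,\infty)$. For $0<\eps\leq\lambda^\ast/2$ put
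\[
\zeta_\eps(r)=\zeta_0(r)e^{-\eps r^\rho},\qquad\psi_\eps=\zeta_\eps e^S .
\]
By Theorem \ref{thm:exp}, identity \eqref{eq:ode} holds for $\zeta_\eps$. Let $\delta=1/12$.

\begin{lemma}\label{lem:gain}
For large $r$, uniformly in $\eps$ and $\hat v$,
\[
\cK\psi_\eps(v)=\frac{p(r)}r\big(\chi+O(\eps+r^{-\delta})\big)\psi_\eps(v).
\]
\end{lemma}
\begin{proof}
Put $\lambda=\lambda^\ast-\eps$. Consider first models (I) and (II), and let $x_0^2=r^{2-\rho}/(\lambda\rho)$. Note that $cr^{1/4}\leq x_0\leq Cr^{1/2}$. We have $\psi_\eps\leq Ce^{\lambda r^\rho}$ everywhere, and $\psi_\eps\geq r^{-C}e^{\lambda r^\rho}$ for large $r$. So \eqref{eq:point} gives
\[
\psi_\eps(v')\leq r^C\psi_\eps(v)\exp\Big(\lambda^\ast\beta^{\rho/2}|w|^\rho-\frac{\beta v_n^2}{2x_0^2}\Big).
\]
By Theorem \ref{thm:exp}, the collisions with $|w|>r^\delta$ or $|v_n|>r^\delta x_0$ contribute $O(r^{-j})\psi_\eps(v)$ for every $j$.

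For the remaining collisions, \eqref{eq:graze} gives $|v'|^2-r^2=-\beta(2-\beta)v_n^2+O(r^{2\delta}x_0)$. Between $r^2$ and $|v'|^2$, the derivative of $\log\psi_\eps$ with respect to the squared speed is $(1+O(r^{-1/2}))/(2x_0^2)$. Since $2\delta-1/4=-\delta$, we get
\[
\log\frac{\psi_\eps(v')}{\psi_\eps(v)}=-\frac{\beta(2-\beta)v_n^2}{2x_0^2}+O(r^{-\delta}).
\]
Also $|u_n|=|v_n|+O(r^\delta)$. We integrate over $x=v_n$, using \eqref{eq:s}:
\begin{align*}
\frac{\cK\psi_\eps(v)}{\psi_\eps(v)}&=\big(1+O(r^{-\delta})\big)\frac{d-1}{2r}\int_\R|x|\exp\Big(-\frac{\beta(2-\beta)x^2}{2x_0^2}\Big)\dd x\\
&=\big(1+O(r^{-\delta})\big)\frac k{\lambda\rho\,r^{\rho-1}}.
\end{align*}
At $\lambda=\lambda^\ast$ the last fraction equals $ka$ in (I) and $k\sqrt{\mu/r}$ in (II). This is the claim.

In model (III) there is a Lipschitz function $\ell$ such that $\psi_\eps\leq Ce^{\lambda r^2+\ell}$ everywhere and $\psi_\eps\geq ce^{\lambda r^2+\ell}$ for large $r$. By \eqref{eq:point},
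\[
\psi_\eps(v')\leq C\psi_\eps(v)\exp\big(-\lambda\beta v_n^2+C|v_n|+\lambda^\ast\beta|w|^2+C|w|\big).
\]
Theorem \ref{thm:exp} and \eqref{eq:s} give $\cK\psi_\eps=O(1/r)\psi_\eps$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Define
\[
\Sigma(\eps)=\int\zeta_\eps\,\dd\sigma,\qquad I(\eps)=\int\zeta_\eps\,\frac{ph}r\,\dd r,\qquad I_\delta(\eps)=\int\zeta_\eps\,\frac{ph}{r^{1+\delta}}\,\dd r .
\]
We compute $\Sigma$ in two ways as $\eps\downarrow0$. For $r\geq r_0+2$ we have $-p\zeta_\eps'=\rho\eps r^{\rho-1}p\zeta_\eps$. If $\mu>0$, then $p$ is comparable to $r^{\rho-1}$, so $\mu\zeta_\eps''=O(\eps^2r^{\rho-1}+\eps/r)\,p\zeta_\eps$. Thus \eqref{eq:ode} gives
\[
\Sigma=-\rho\eps I'(\eps)\,(1+O(\eps))+O(\eps I+1).
\]
On the other hand, \eqref{eq:sigma}, \eqref{eq:S}, Lemma \ref{lem:gain} and \eqref{eq:locbdd} give
\begin{align}\label{eq:Sigma}
\Sigma=\chi I+O(\eps I+I_\delta+1).
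\end{align}
Here we also used $p\geq c\sqrt r$. Therefore
\begin{align}\label{eq:logder}
-\rho\eps\,\frac{I'(\eps)}{I(\eps)}=\chi+O\Big(\eps+\frac{I_\delta(\eps)+1}{I(\eps)}\Big).
\end{align}

By Lemma \ref{lem:flux} (i), $I(\eps)\to\infty$, and hence $I_\delta=o(I)$. Integrating \eqref{eq:logder}, we obtain $I(\eps)=\eps^{-\chi/\rho+o(1)}$. In particular,
\[
\int_R^{2R}\frac{ph}r\,\dd r\leq CI(R^{-\rho})=R^{\chi+o(1)}\qquad\text{as }R\to\infty .
\]
We now estimate $I_\delta$ by summing over dyadic $R$.

If $\chi=0$, this shows that $I_\delta$ is bounded. By \eqref{eq:Sigma}, the measure $\sigma$ is finite. So $J$ has a finite limit, which is positive by Lemma \ref{lem:flux} (i).

If $\chi>0$, then $\chi>1/2>\delta$, and we get $I_\delta\leq\eps^{-(\chi-\delta)/\rho+o(1)}$. The error in \eqref{eq:logder} is then $O(\eps^{\delta/(2\rho)})$, which is integrable against $\dd\eps/\eps$. Hence $\eps^{\chi/\rho}I(\eps)$ has a positive finite limit. By \eqref{eq:Sigma}, so has $\eps^{\chi/\rho}\Sigma(\eps)$. Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT89} states that a measure on $[0,\infty)$ with Laplace transform $\sim C\eps^{-\theta}$ at $0$ gives mass $\sim C'x^\theta$ to $[0,x]$, where $C'>0$. We apply it to the image of $\zeta_0\sigma$ under $r\mapsto r^\rho$ and obtain $J(r)\sim C'r^\chi$.

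In both cases, Lemma \ref{lem:flux} (ii) shows that the density $e^{-S}h$ of $|V|$ is asymptotic to $C'r^\chi e^{-S(r)}/p(r)$. Substituting $S$, $p$ and $\chi$ gives the three formulas.
\end{proof}

\section{Tails of the shear flow}\label{sec:shear}

\begin{thm}\label{thm:shear}
Let $F$ be a steady state in model {\rm(IV)}, and let $O\subset\Sph$ be nonempty and open. Then, as $t\to\infty$,
\[
-\log\P(|V|>t,\ \hat V\in O)=\frac ta+\Big(\inf_O\Theta_\ast+o(1)\Big)\sqrt{t\log t},
\]
where $\Theta_\ast(\omega)=2\sqrt{2\alpha}+2\sqrt\alpha\,\dist(\omega,\pm\omega_\ast)$.
\end{thm}

During a free flight, the speed $r$ and the direction $\omega$ satisfy
\[
\dot r=q(\omega)\,r,\qquad\dot\omega=\mathbf b(\omega),\qquad\text{where}\quad q(\omega)=2a\omega_1\omega_2,\quad\mathbf b(\omega)=A\omega-q(\omega)\omega .
\]
The function $q$ attains its maximum $a$ only at $\pm\omega_\ast$, and $|\mathbf b(\pm\omega_\ast)|=a$. So the flow carries a particle away from the directions in which it accelerates fastest, and grazing collisions must keep turning it back. At the end, further grazing collisions turn it towards $O$. The flights between collisions have time windows of length $r^{-1/2}$ in the first phase and $r^{-1}$ in the second. This leads to the two ratios of cost to progress
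\begin{align}\label{eq:ratios}
\inf_{y>0}\frac{g(y)+1/2}{y/2}=2\sqrt{2\alpha},\qquad\inf_{y>0}\frac{g(y)+1}y=2\sqrt\alpha ,
\end{align}
attained at $y_1=(2\alpha)^{-1/2}$ and $y_2=\alpha^{-1/2}$. Lemma \ref{lem:up} shows that no strategy does better. Lemmas \ref{lem:hold} and \ref{lem:turn} carry out the two phases.

\begin{lemma}\label{lem:up}
For every $\eta>0$,
\[
\E\Big[\exp\Big(\frac{|V|}a+\big(\Theta_\ast(\hat V)-\eta\big)\tau(|V|)\Big);\ |V|\geq3\Big]<\infty .
\]
\end{lemma}
\begin{proof}
It suffices to prove this for small $\eta$, with $C\eta$ in place of $\eta$. We first construct a smooth even function $\Theta\geq\Theta_\ast-C\eta$ such that
\begin{align}\label{eq:Theta}
g^\ast(|\nabla\Theta|)<1\ \text{ on }\Sph,\qquad g^\ast(|\nabla\Theta|)<\tfrac12\ \text{ and }\ \tfrac12q\Theta+\mathbf b\cdot\nabla\Theta<0\ \text{ at }\pm\omega_\ast .
\end{align}
Write $x=\dist(\omega,\pm\omega_\ast)\in[0,\pi/2]$. Let $\Theta_1$ be a smooth function of $x$, with slope in $[0,1]$, that vanishes on $[0,\eta]$, is constant near $\pi/2$, and satisfies $\Theta_1\geq x-3\eta$. Let $\kappa\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\eta,\infty)$, with $|x\kappa'(x)|\leq1/4$. On the hemisphere around $\omega_\ast$ put
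\[
\Theta_2(\omega)=-a^{-1}\kappa(x)\,\mathbf b(\omega_\ast)\cdot\omega,
\]
and extend it evenly. Since $\mathbf b(\omega_\ast)\perp\omega_\ast$, we have $|\Theta_2|\leq\eta$ and $|\nabla\Theta_2|\leq5/4<\sqrt2$. Set
\[
\Theta=(1-\eta)\sqrt{2\alpha}\,\big(2+\sqrt2\,\Theta_1+\Theta_2\big)-\eta .
\]
Then $|\nabla\Theta|\leq(1-\eta)2\sqrt\alpha$ everywhere. At $\pm\omega_\ast$ we have $|\nabla\Theta|=(1-\eta)\sqrt{2\alpha}$ and $\frac12q\Theta+\mathbf b\cdot\nabla\Theta=-a\eta/2$. This gives \eqref{eq:Theta}.

Let $\psi_\lambda$ be as in \eqref{eq:psiTheta}, with $\lambda<1/a$ close to $1/a$. Since $r\tau'(r)\sim\tau(r)/2$, inequality \eqref{eq:nu} and Lemma \ref{lem:leg} give
\[
\frac{\cL\psi_\lambda}{\psi_\lambda}\leq-r(1-\lambda q)+\tau(r)\Big(\tfrac12q\Theta+\mathbf b\cdot\nabla\Theta+o(1)\Big)+r^{\,g^\ast(|\nabla\Theta|)/(\lambda a)+o(1)} .
\]
In a fixed small neighborhood of $\pm\omega_\ast$, the three terms are at most $0$, $-c\tau(r)$ and $r^{1/2-c}$. Outside it they are at most $-cr$, $C\tau(r)$ and $r^{1-c}$. Thus $\cL\psi_\lambda\leq-\psi_\lambda$ outside a ball that does not depend on $\lambda$. Inside this ball, $\cL\psi_\lambda+\psi_\lambda\leq C$ by \eqref{eq:locbdd}. Theorem \ref{thm:exp} allows us to use $\psi_\lambda$ in \eqref{eq:weak}, and we get $\E[\psi_\lambda(V)]\leq C$. Let $\lambda\uparrow1/a$.
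\end{proof}

The next lemma holds, with the same proof, for $-\omega_\ast$.

\begin{lemma}\label{lem:hold}
Let $\mathcal T_t=\{v\colon t\leq|v|\leq t+1,\ |\hat v-\omega_\ast|\leq t^{-1/3}\}$. Then
\[
-\log F(\mathcal T_t)\leq t/a+\big(2\sqrt{2\alpha}+o(1)\big)\tau(t).
\]
\end{lemma}
\begin{proof}
Fix $\eta>0$. For a large $r_1$ define
\[
\cS=\big\{v\colon r>r_1,\ |\hat v-\omega_\ast|<2r^{-1/2}\big\},\qquad H(v)=\exp\Big(\frac ra+\big(2\sqrt{2\alpha}+\eta\big)\tau(r)\Big).
\]

\emph{One step.} Let $v\in\cS$ and $T=y_1\tau(r)/(ar)$. Let $\omega'$ be the direction of $e^{-TA}\omega_\ast$. Since $|\mathbf b(\omega_\ast)|=a$, we have $\dist(\hat v,\omega')=(y_1+o(1))\tau(r)/r$. Take a collision from Lemma \ref{lem:steer}, followed by a flight of duration $s\in[T,T+r^{-1/2}/(2a)]$. The outcome $z=e^{sA}v'$ satisfies
\[
|\hat z-\omega_\ast|\leq\big(\tfrac32+o(1)\big)r^{-1/2},\qquad|z|-r=(y_1+o(1))\tau(r).
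\]
So $z$ belongs to $\cS_v=\{z\in\cS\colon1\leq|z|-r\leq2y_1\tau(r)\}$, and
\begin{align}\label{eq:progress}
\tau(|z|)-\tau(r)=(y_1/2+o(1))\log r .
\end{align}
During the flight the direction stays within $O(\tau(r)/r)$ of $\omega_\ast$, so $q=a-O(r^{-1}\log r)$. Therefore
\begin{align}\label{eq:survive}
\int_0^s\bar\nu(e^{s'A}v')\,\dd s'=\frac{|z|-|v'|}a+o(1)=\frac{|z|-r}a+(g(y_1)+o(1))\log r .
\end{align}
The collisions have rate at least $r^{-o(1)}$, and the time window has length $r^{-1/2}/(2a)$. By \eqref{eq:progress} and \eqref{eq:survive},
\[
\int_{\cS_v}\frac{H(z)}{H(v)}\,P(v,\dd z)\geq r^{(2\sqrt{2\alpha}+\eta)y_1/2-g(y_1)-1/2-o(1)} .
\]
By \eqref{eq:ratios}, the exponent tends to $\eta y_1/2$. We fix $r_1$ so that the integral is at least $1$ for all $v\in\cS$.

\emph{Iteration.} Let $\tilde P(v,\cdot)$ be the probability measure proportional to $\1_{\cS_v}H\,P(v,\cdot)$, and let $\tilde F=\1_\cS HF$. By the last estimate and Lemma \ref{lem:step} (i), $\tilde F\geq\tilde F\tilde P^j$ for every $j$. By Lemma \ref{lem:step} (ii), the open set $\cS$ has a bounded subset $\cS_0$ of positive measure. For large $t$, the Markov chain with kernel $\tilde P$, started in $\cS_0$, visits
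\[
\cS'=\big\{v\in\cS\colon t-4y_1\tau(t)\leq r\leq t-2y_1\tau(t)\big\}
\]
within $t$ steps. Summing over $j\leq t$, we get $\int_{\cS'}H\,\dd F\geq\tilde F(\cS_0)/t$.

\emph{The last flight.} From $v\in\cS'$ take the same collisions as above, and then fly until the speed lies in $[t,t+1]$. The flight lasts $O(\tau(t)/t)$, so it ends in $\mathcal T_t$, and \eqref{eq:survive} still holds. The time window has length at least $c/t$. Hence
\[
P(v,\mathcal T_t)\geq t^{-2}e^{-(t-r)/a}\geq t^{-2}H(v)\exp\Big(-\frac ta-\big(2\sqrt{2\alpha}+\eta\big)\tau(t)\Big).
\]
We integrate over $\cS'$ and use Lemma \ref{lem:step} (i). As $\eta$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem:turn}
For every $\omega\in O$,
\[
-\log\P(|V|>t,\ \hat V\in O)\leq t/a+\big(\Theta_\ast(\omega)+o(1)\big)\tau(t).
\]
\end{lemma}
\begin{proof}
We may assume that $x=\dist(\omega,\pm\omega_\ast)$ is attained at $\omega_\ast$. Fix $\eta>0$ and put
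\[
\theta=y_2\frac{\tau(t)}t,\qquad N=\lfloor x/\theta\rfloor,\qquad t_1=t+a\big(\sqrt\alpha\,x+\eta\big)\tau(t).
\]
Then $N\log t=(\sqrt\alpha\,x+o(1))\tau(t)$.

Start from $v\in\mathcal T_{t_1}$. On a great circle from $\hat v$ towards $\omega$, mark $N$ points at spacing $\theta$. In the $j$th step, use Lemma \ref{lem:steer} to aim at the $j$th point, and then fly for a time at most $1/t$. As long as the speed is $(1+o(1))t$, such a flight changes the velocity by $O(1)$, and the integral of $\bar\nu$ along it is bounded. So the step ends within $2t^{-1/2}=o(\theta)$ of its target, and the lemma applies again. Each step has $P$-mass at least $t^{-1-o(1)}$. Since $g(y_2)=1$, it lowers the speed by $(a+o(1))\log t$.

The total loss of speed is $(a\sqrt\alpha\,x+o(1))\tau(t)$. Thus the speed does stay $(1+o(1))t$, and it exceeds $t$ at the end. The final direction is within $o(1)$ of $\omega$, so it lies in $O$. By Lemma \ref{lem:step} (i),
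\[
\P(|V|>t,\ \hat V\in O)\geq F(\mathcal T_{t_1})\,t^{-(1+o(1))N}.
\]
By Lemma \ref{lem:hold}, minus the logarithm of the right-hand side is at most
\[
t/a+\big(2\sqrt{2\alpha}+2\sqrt\alpha\,x+\eta+o(1)\big)\tau(t).
\]
Let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shear}]
Lemma \ref{lem:up} and Markov's inequality bound the probability from above. Lemma \ref{lem:turn}, optimized over $\omega\in O$, gives the matching bound from below.
\end{proof}

\section{Example}\label{sec:ex}

Take $d=3$ and the coefficient of restitution $1/2$. Then $\beta=3/4$ and $k=32/15$. By Theorem \ref{thm:iso}, radial steady states of the cooling gas and of the heated gas have densities asymptotic to
\[
C|v|^{-13/15}e^{-|v|/a}\qquad\text{and}\qquad C|v|^{-11/60}\exp\Big(-\frac2{3\sqrt\mu}|v|^{3/2}\Big).
\]
Neglecting the gain term amounts to setting $k=0$. This gives the correct exponentials, but the powers $-3$ and $-5/4$.

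For the shear flow, $\alpha=5/(6a)$, and Theorem \ref{thm:shear} gives
\[
-\log\P(|V|>t)=\frac ta+\Big(\sqrt{\frac{20}{3a}}+o(1)\Big)\sqrt{t\log t}.
\]
Applying the theorem to small caps, we also find that
\[
\lim_{t\to\infty}\frac{-\log\P(V\cdot\omega>t)}t=\frac1a\qquad\text{for every }\omega\in\mathbb S^2 .
\]
This includes the components $V_1$ and $V_3$, on which the force does not act.

Finally, for all $d$ and $\beta$, the supremum \eqref{eq:sup} studied in \cite{BGP04} equals $\lambda^\ast$ in each of the four models. The critical moment $\E[e^{\lambda^\ast|V|^\rho}]$ is infinite in models (I) and (II), and finite in models (III) and (IV).

\end{document}
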